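\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{dof}{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}
\begin{center}
{\LARGE Special K\"ahler manifolds in the large}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Alekseevsky, Cort\'es and Devchand realised every simply connected special
K\"ahler manifold by a holomorphic Lagrangian or Legendrian immersion. For
positive definite metrics we show that this immersion is injective on every
ball whose radius is a universal fraction of the distance to the metric
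boundary. Our main result concerns the projective case: the metric is complete
if and only if the immersion is proper, and if and only if it is a closed
embedding. The manifold is then Stein, diffeomorphic to $\R^{2n}$ and bounded
in an affine chart, and its cone is the graph of the differential of a single
real function. We obtain the optimal bounds for the image, for the cubic form
and for the holomorphic sectional curvature. Finally, we construct in every
dimension a complete simply connected example which has no global holomorphic
prepotential in any symplectic frame.
\end{abstract}

\noindent{\small {\it Key words}: special geometry, Legendrian submanifolds,
completeness, prepotential.\\ {\it MSC}: 53C26, 53C55, 32G20}

\section*{Introduction}

The scalar fields of vector multiplets in four-dimensional $N=2$ theories take
values in special K\"ahler manifolds. These are affine for rigid supersymmetry
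and projective for supergravity. The projective ones include the moduli spaces
of Calabi--Yau threefolds \cite{S,Fr}, and those which are complete give rise
to complete quaternionic K\"ahler manifolds \cite{CHM}. By the main theorem of
Alekseevsky, Cort\'es and Devchand \cite{ACD}, a simply connected affine special
K\"ahler manifold admits an essentially unique Lagrangian immersion into
$T^*\C^n$, and a projective one admits a Legendrian immersion into
$P(T^*\C^{n+1})$. In particular, each point has a neighbourhood described by a
holomorphic prepotential. The theorem does not say how much of the manifold is
embedded, which immersions give complete metrics, or whether one prepotential
suffices.

Here we answer these questions for positive definite metrics. In the complete
affine case the answer is known, since the manifold is flat by Lu's theorem
\cite{L1}, see also \cite{BC}. Complete projective special K\"ahler manifolds,
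in contrast, are plentiful. Cort\'es, Dyckmanns and Suhr \cite{CDS} proved that
regular boundary behaviour is sufficient for completeness. For cubic
prepotentials, completeness follows from the closedness of the underlying real
hypersurface \cite{CHM,CNS}. In the other direction, Lu \cite{L2} proved that
completeness bounds the cubic form and its derivatives by constants depending
on the dimension.

We first show, with no completeness assumption, that the immersion of \cite{ACD}
is injective on the ball of radius $c\,\delta(p)$ about any point $p$. Here
$\delta(p)$ is the distance to the metric boundary, $c=\pi/4$ in the affine case
(Theorem \ref{affThm}) and $c=1/200$ in the projective case
(Theorem \ref{locThm}).

Our main result, Theorem \ref{mainThm}, concerns the Legendrian immersion $f$ of
the universal cover $X$ of a projective special K\"ahler manifold into the open
set $\cP$ of positive lines. It states that
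\[
X \mbox{ is complete}\iff f:X\to\cP \mbox{ is proper}\iff
f \mbox{ is a closed embedding}.
\]
In this case $X$ is Stein and diffeomorphic to $\R^{2n}$. Its cone is globally a
graph over a domain $U\subset\R^{2n+2}$, defined by a real potential which
vanishes on $\partial U$. Moreover, $f(X)$ lies in a fixed product of balls
(Theorem \ref{bddThm}), the domain $U$ determines $X$ (Theorem \ref{uniqThm}),
and the holomorphic sectional curvature lies in $[-4,-4/3]$
(Theorem \ref{sharpThm}). The radii and the curvature bounds are optimal in
every dimension. It follows that every complete projective special K\"ahler
manifold is aspherical, with faithful and discrete monodromy. We also obtain a
necessary and sufficient completeness criterion for prepotentials.

One would like to conclude that a complete $X$ is defined by a single holomorphic
prepotential. In section 3 we show that this is false in every dimension
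(Theorem \ref{noThm}). Thus it is the real potential, and not the holomorphic
one, which exists globally.

The model for these results is the equivalence of completeness and closedness
for hyperbolic affine spheres, see \cite{CY}. Our main tool is the modulus of the
central charge. That its nonzero critical points are nondegenerate minima is due
to Ferrara, Gibbons and Kallosh \cite{FGK}; uniqueness of the critical point in
five-dimensional supergravity was studied in \cite{WZ}. Filip \cite{Fi} used
variational arguments of a similar kind to uniformise variations of Hodge
structure of rank four over curves, under a nonvanishing assumption on the cubic
form. For compact curves, related uniformisations are known from the theory of
maximal representations \cite{CTT}. Boundedness and injectivity of period maps
of algebraic families are the subject of the preprints \cite{LS}. We do not use
these works, and we assume no algebraic or integral structure.

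We obtain nothing new for indefinite metrics or for the more general special
complex manifolds of \cite{ACD}. We do not claim that the constants $\pi/4$ and
$1/200$ are optimal, and we leave open whether a complete $X$ is always
biholomorphic to a bounded domain in $\C^n$.

\section{Affine special geometry}
\subsection{Preliminaries}

As in \cite{ACD}, let $V=T^*\C^m$, with its standard complex symplectic form
$\Omega$, real points $V^\tau=T^*\R^m$ and Hermitian form
$\gamma(u,v)=i\Omega(u,\bar v)$ of signature $(m,m)$. We write $\Sp(V^\tau)$ for
the real symplectic group. If $L\subset V^\tau$ is Lagrangian, then $\gamma$
vanishes on its complexification $L_\C$.

All manifolds are connected. For a point $p$ of a Riemannian manifold, let
$\delta(p)\in(0,\infty]$ be the supremum of the radii $R$ for which the closed
ball $\bar B(p,R)$ is compact. Then $\delta(x)\ge\delta(p)-d(p,x)$. The manifold
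is complete if and only if $\delta\equiv\infty$, and for this it suffices that
$\delta$ has a positive lower bound.

\begin{lemma}\label{liftLem}
Let $z:N\to\C^n$ be a local biholomorphism with $z(p)=0$. Suppose that for each
$\zeta$ with $|\zeta|<\rho$ the maximal lift of the segment $[0,\zeta]$ starting
at $p$ stays in a compact subset of $N$. Then there is an open holomorphic
embedding $\sigma:\{|\zeta|<\rho\}\to N$ with $\sigma(0)=p$ and
$z\circ\sigma=\mathrm{id}$.
\end{lemma}

\pf The lift is an integral curve of the pull back of the constant vector field
$\zeta$. By assumption it exists up to time one, and its end point
$\sigma(\zeta)$ depends holomorphically on $\zeta$. \epf

\subsection{The size of a special coordinate domain}

Let $M$ be a simply connected affine special K\"ahler manifold of dimension $n$
with positive definite metric. By \cite[Theorem 4]{ACD} there is a holomorphic
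Lagrangian immersion $\phi:M\to V=T^*\C^n$ such that the metric is
$\Re\phi^*\gamma$. The following argument, familiar for spacelike submanifolds,
is the prototype for section \ref{graphSec}.

\begin{thm}\label{affThm}
The ball $B(p,\frac\pi4\delta(p))$ is contained in an open set which $\phi$ maps
biholomorphically onto the graph of $dF$, for a holomorphic function $F$ on a
domain in $\C^n$.
\end{thm}

\pf Put $T=d\phi(T_pM)$ and $\delta=\delta(p)$. The decomposition
$V=T\oplus\bar T$ is $\gamma$-orthogonal. If $\phi-\phi(p)=(z,w)$ accordingly,
the metric is $|dz|^2-|dw|^2$. So $z$ is a local biholomorphism which does not
decrease lengths, and Lemma \ref{liftLem} gives an inverse $\sigma$ on
$\{|z|<\delta\}$. There $\|dw/dz\|<1$, and $dw/dz$ vanishes at $0$. By the Schwarz
lemma, $\|dw/dz\|\le|z|/\delta$. A curve from $p$ which leaves the image of
$\sigma$ therefore has length at least
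$\int_0^\delta(1-t^2/\delta^2)^{1/2}dt=\pi\delta/4$. (If $\delta=\infty$, then
$w=0$ and $\sigma$ is onto. This is Lu's theorem.)

The kernel of the projection $T^*\C^n\to\C^n$ is $\gamma$-isotropic, so it has the
form $\{z=Aw\}$ with $A$ unitary. The map $z\mapsto z-Aw(z)$ is an injective
immersion of the convex set $\{|z|<\delta\}$. Hence the image of
$\phi\circ\sigma$ is the graph of a 1-form on a simply connected domain. This
form is closed, since $\phi$ is Lagrangian. \epf

\section{Projective special geometry}
\subsection{Legendrian immersions and adapted coordinates}

From now on $V=T^*\C^{n+1}$, $n\ge1$, and
\[ \cP=\{[v]\in P(V):\gamma(v,v)>0\}. \]

\begin{dof}
A holomorphic immersion $f:X\to\cP$ of a complex $n$-fold is called {\sf positive
Legendrian} if its local holomorphic lifts $s$ to $V$ satisfy $\Omega(s,ds)=0$ and
$K=-\log\gamma(s,s)$ is strictly plurisubharmonic. Its {\sf cone} is
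$M=\{(x,v):0\ne v\in f(x)\}$, with the immersion $\phi(x,v)=v$.
\end{dof}

We identify $TX$ with $T^{1,0}X$ and give $X$ the K\"ahler metric $g$ with
\begin{equation}\label{metric}
|\dot x|^2=\sum K_{j\bar k}\,\dot x^j\overline{\dot x^k}
=-\frac{\gamma(\dot s,\dot s)}{h}+\frac{|\gamma(\dot s,s)|^2}{h^2},
\qquad h=\gamma(s,s).
\end{equation}
The subspace $\hat T_x\subset V$ spanned by $s$ and its first derivatives is
Lagrangian. Positivity of $g$ means that $\gamma$ has signature $(1,n)$ on it.

Projective special K\"ahler manifolds $\overline M$ are understood as in
\cite[Definition 3]{CDS}: the cone is a principal $\C^*$-bundle whose metric has
complex signature $(1,n)$ and is positive along the orbits. For these, the
realisation theorem \cite[Theorems 8, 9 and Remark 3]{ACD} reads as follows.
{\it The structure of the universal cover $X$ of $\overline M$ is induced by a
positive Legendrian immersion $f$, whose cone immersion $\phi$ is unique up to
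$\Sp(V^\tau)$. Conversely, every positive Legendrian immersion induces such a
structure.} By uniqueness, $\phi$ is equivariant under a homomorphism
$\pi_1(\overline M)\to\Sp(V^\tau)$, the monodromy.

Let $f:X\to\cP$ be any positive Legendrian immersion. A basis $e_0,\dots,e_n$ of
$\hat T_p$ is called {\sf adapted} at $p$ if it is $\gamma$-orthogonal, with
$e_0\in f(p)$, $\gamma(e_0,e_0)=1$ and $\gamma(e_j,e_j)=-1$ for $j\ge1$. Together
with the conjugate vectors it forms a $\gamma$-orthogonal basis of $V$, and
$\Omega(e_0,\bar e_0)=-i$, $\Omega(e_j,\bar e_j)=i$. In particular
$\hat T_p\cap\overline{\hat T_p}=0$, so $\Re\phi:M\to V^\tau$ is a local
diffeomorphism. In the affine chart determined by $e_0$ we use the lift
\begin{equation}\label{chart}
s=e_0+\sum z^je_j+\sum w_j\bar e_j+b\,\bar e_0,\qquad
h=1-|z|^2+|w|^2-|b|^2 .
\end{equation}
The Legendrian condition becomes
\begin{equation}\label{leg}
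db=\sum(z^jdw_j-w_jdz^j).
\end{equation}
Near $p$ the $z^j$ are coordinates, and $w$ and $b$ vanish to second order. By
\eqref{leg} we have $w_j=\partial_j\Psi$ and $b=\sum z^j\partial_j\Psi-2\Psi$ for a
holomorphic function $\Psi=\frac16C(z,z,z)+O(|z|^4)$, with $C$ symmetric and
trilinear, cf.\ \cite{BG}. Thus
\begin{equation}\label{normal}
\begin{gathered}
w_j=\tfrac12C(e_j,z,z)+O(|z|^3),\qquad b=O(|z|^3),\\
K=|z|^2+\tfrac12|z|^4-\tfrac14|C(z,z,\cdot)|^2+O(|z|^5).
\end{gathered}
\end{equation}
So the Christoffel symbols vanish at $p$, and we recover Strominger's formula
\cite{S}: the holomorphic sectional curvature of a unit vector $e$ is
\begin{equation}\label{curv}
-4+2\,|C(e,e,\cdot)|^2 .
\end{equation}

For any lift $s$, the expression $C_s=i\Omega(s,\partial^3s)$ is a holomorphic cubic
form with $C_{\lambda s}=\lambda^2C_s$, because
$\Omega(s,\partial s)=\Omega(s,\partial^2s)=0$. For the lift \eqref{chart} it equals
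$C$ at $p$. We put
\[ \mu(x)=\max_{|e|=1}e^{K}|C_s(e,e,e)| . \]
This is a continuous function on $X$. By Banach's theorem \cite{B}, a symmetric
multilinear form on a Euclidean space attains its norm on the diagonal. Applied to
$\Re C$, it gives $|C(v_1,v_2,v_3)|\le\mu(p)|v_1||v_2||v_3|$.

\subsection{Graphs of uniform size}\label{graphSec}

\begin{lemma}\label{graphLem}
Let $p\in X$ and $\rho=\min(\frac16,\frac12\delta(p))$. If $f$ is proper, we may
instead take $\rho=\frac16$. Then the ball $\bar B(p,\rho/4)$ is compact, $f$ is
injective on it, and $\mu(p)\le\frac4{3\rho}$.
\end{lemma}

\pf Let $N\subset X$ be the preimage of the open ball
$|z|^2+|w|^2+|b|^2<\frac19$ in the chart \eqref{chart}. On the closure of this ball
$\frac89\le h\le\frac{10}9$, so the closure is a compact subset of $\cP$. Let
$\dot x$ be tangent to $N$ and put $E=|\dot z|^2+|\dot w|^2$. By \eqref{leg} and the
Cauchy--Schwarz inequality,
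\[ |\dot b|^2\le\tfrac19E,\qquad
|\gamma(\dot s,s)|^2\le\tfrac19(E+|\dot b|^2)\le\tfrac{10}{81}E . \]
Hence $|\dot b|^2+|\gamma(\dot s,s)|^2/h\le\frac14E$, and \eqref{metric} yields
\begin{equation}\label{twosided}
|\dot z|^2-|\dot w|^2\le h\,|\dot x|^2\le\tfrac54|\dot z|^2-\tfrac34|\dot w|^2 .
\end{equation}
It follows that $z:N\to\C^n$ is a local biholomorphism and that
\[ |\dot w|\le\tfrac43|\dot z|,\qquad |\dot x|\le2|\dot z|,\qquad
|(\dot z,\dot w,\dot b)|\le2|\dot z| . \]
Let $|\zeta|<\rho$. The lift of $[0,\zeta]$ stays in the preimage of the closed
Euclidean ball of radius $2|\zeta|<\frac13$, and in $\bar B(p,2|\zeta|)$. The first
set is compact if $f$ is proper, and the second if $\rho\le\frac12\delta(p)$. So
Lemma \ref{liftLem} gives an inverse $\sigma$ of $z$ on $\{|z|<\rho\}$, and $f$ is
injective on its image.

By the Schwarz lemma, $\|dw/dz\|\le\frac{4|z|}{3\rho}$. With \eqref{normal} this gives
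the bound on $\mu(p)$. For $|z|\le\rho/2$ it gives $|\dot w|\le\frac23|\dot z|$, and
then $|\dot x|\ge\frac12|\dot z|$ by \eqref{twosided}. Therefore the compact set
$\sigma(\{|z|\le\rho/2\})$ contains $\bar B(p,\rho/4)$. \epf

\begin{cor}\label{properCor}
If $f$ is proper, then $X$ is complete. If $\delta(x)\ge\frac13$, then $\mu(x)\le8$.
\end{cor}

\subsection{The central charge}

For $q\in V^\tau$ we define a continuous function on $\cP$ by
\[ W_q([v])=\frac{2|\gamma(v,q)|}{\sqrt{\gamma(v,v)}} \]
and denote its pull back to $X$ by the same letter. Where $W_q>0$ we put
$\ell=\log W_q$ and $u=|d\ell|$. Since $\gamma(s,q)$ is holomorphic, $2\ell$ is a
K\"ahler potential there.

\begin{lemma}\label{hessLem}
Write $q=\Re(ae_0+\sum c_je_j)$ in an adapted basis at $p$. Then $W_q(p)=|a|$. If
$a\neq0$, the following hold at $p$.
\begin{enumerate}
\item[(i)] $u=|c|/|a|$. Thus $p$ is critical for $\ell$ if and only if
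$q\in\Re f(p)$, and in this case $\Hess\ell=g$.
\item[(ii)] $|\Hess\ell(v,v)|\le(1+\mu u+u^2)|v|^2$.
\item[(iii)] If $u>0$, the derivative $u'$ of $u$ in the direction of the unit
gradient of $\ell$ satisfies $|u'-1+u^2|\le\mu u$.
\end{enumerate}
\end{lemma}

\pf The first claim is clear. After changing the adapted basis we may assume that
$a>0$ and $\sum c_je_j=-a\lambda e_1$ with $\lambda=|c|/a$. Then
$2\gamma(s,q)=a(1+\lambda z^1-\lambda w_1-b)$, and \eqref{normal} gives
\[ \ell=\log a+\lambda\Re z^1+\tfrac12|z|^2-\tfrac{\lambda}2\Re C(e_1,z,z)
-\tfrac{\lambda^2}2\Re\big((z^1)^2\big)+O(|z|^3). \]
So $u=\lambda$, the unit gradient is $e_1$, and
$u'=\Hess\ell(e_1,e_1)=1-u\Re C(e_1,e_1,e_1)-u^2$. All the statements follow. \epf

For $\alpha\ge1$ we put $\kappa=\alpha-\alpha^{-1}$ and
\[ \chi_\alpha(t)=\frac{\alpha^2e^{t/\alpha}+e^{-\alpha t}}{1+\alpha^2},\qquad
\chi_\alpha(\infty)=\infty . \]
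This function is strictly increasing for $t\ge0$. It solves
$\chi''+\kappa\chi'=\chi$ with $\chi(0)=1$ and $\chi'(0)=0$.

\begin{prop}\label{flowProp}
Let $q=\Re e_0$, where $e_0\in f(p)$ is a unit vector. Suppose that
$0<R\le\delta(p)$ and that $\mu\le\kappa$ on $B(p,R)$. Let $A$ be the connected
component of $p$ in $\{W_q<\chi_\alpha(R)\}$. Then on $A$ we have
\[ W_q\ge\chi_\alpha(d(p,\cdot)),\qquad u<\alpha, \]
and $p$ is the only critical point of $\ell$ in $A$. Moreover, $A$ contains the open
ball of radius $\alpha^{-1}\log\chi_\alpha(R)$ about $p$. If $R=\infty$, then $A=X$.
\end{prop}

\pf By Lemma \ref{hessLem}, $p$ is a nondegenerate minimum and $W_q(p)=1$. Let $A_0$
be the set of points with $0<W_q<\chi_\alpha(R)$ whose trajectory under
$-\operatorname{grad}\ell$ converges to $p$. It is open and connected.

For $x\in A_0\setminus\{p\}$, parametrise the trajectory by arc length $t\in(0,L]$,
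measured from $p$. Then $u\to0$ as $t\to0$, and for $t<R$ Lemma \ref{hessLem}(iii)
gives
\[ 1-\kappa u-u^2\ \le\ u'\ \le\ 1+\kappa u-u^2=(\alpha-u)(u+\alpha^{-1}). \]
The second inequality implies $u<\alpha$. The function $\chi_\alpha'/\chi_\alpha$
satisfies the first with equality, so $u\ge\chi_\alpha'/\chi_\alpha$. Since
$\ell'=u$, we get $W_q\ge\chi_\alpha(t)$. As $W_q(x)<\chi_\alpha(R)$, this forces
$L<R$. Finally $d(p,x)\le L$, which proves the two estimates on $A_0$.

Next we show that $A_0$ is closed in $\{W_q<\chi_\alpha(R)\}$. Let $x_k\in A_0$
converge to $x$, where $W_q(x)<\chi_\alpha(R')$ and $R'<R$. For large $k$ the
trajectory of $x_k$ lies in the compact set $\bar B(p,R')\cap\{W_q\ge1\}$. By
continuous dependence, so does that of $x$. It therefore exists for all time and
accumulates at a critical point $p'$ of $\ell$. By Lemma \ref{hessLem}(i), $p'$ is a
nondegenerate minimum. Its basin of attraction is open and contains $x$, hence some
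$x_k$. So $p'=p$ and $x\in A_0$. This proves $A_0=A$.

At a boundary point of $A$ we have $\ell=\log\chi_\alpha(R)$. Since $u<\alpha$ on $A$,
a curve from $p$ of length less than $\alpha^{-1}\log\chi_\alpha(R)$ cannot reach such
a point. \epf

\begin{thm}\label{locThm}
Every positive Legendrian immersion $f:X\to\cP$ is injective on
$\bar B(p,\delta(p)/200)$, for every $p\in X$.
\end{thm}

\pf Put $\delta=\delta(p)$. If $\delta\le\frac{25}3$, then
$\delta/200\le\min(\frac1{24},\frac\delta8)$ and Lemma \ref{graphLem} applies.
Otherwise let $x,y$ be points of the ball with $f(x)=f(y)$, and put
$R=\frac{199}{200}\delta-\frac13$. Then $R\le\delta(x)$, and $\mu\le8$ on $B(x,R)$ by
Corollary \ref{properCor}. We apply Proposition \ref{flowProp} at $x$ with $\alpha=9$.
If $\delta$ is finite, then
\[ \tfrac19\log\chi_9(R)\ge\tfrac1{81}(R-\tfrac19)>\tfrac{\delta}{100}\ge d(x,y). \]
So in all cases $y\in A$. Since $q\in\Re f(x)=\Re f(y)$, the point $y$ is critical,
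and therefore $y=x$. \epf

\noindent{\bf Remark 1:} The radius cannot be replaced by any multiple of $\delta(p)$
greater than $\delta(p)$ itself. This is shown by the universal cover of the
complement of a complex hyperplane in complex hyperbolic space.

\subsection{Estimates for complete manifolds}

\begin{thm}\label{sharpThm}
Let $X$ be complete.
\begin{enumerate}
\item[(i)] We have $\mu\le2/\sqrt3$. The holomorphic sectional curvature lies in
$[-4,-\frac43]$.
\item[(ii)] Let $e_0\in f(p)$ be a unit vector, $q=\Re e_0$ and $d=d(p,\cdot)$. Then
\[ W_q\ge\tfrac34e^{d/\sqrt3}+\tfrac14e^{-\sqrt3\,d},\qquad |d\log W_q|<\sqrt3 \]
on all of $X$, and $p$ is the only critical point of $W_q$.
\end{enumerate}
\end{thm}

\pf By Corollary \ref{properCor} we have $\mu\le8$. Proposition \ref{flowProp}, with
$\alpha=9$ and $R=\infty$, shows that $2\ell=2\log W_q$ is a nonnegative proper
K\"ahler potential on $X$. Suppose that $\mu\not\equiv0$ and let $\varepsilon>0$. Then
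$\log\mu^2-2\varepsilon\ell$ attains its maximum at a point $x_0$.

Choose an adapted basis at $x_0$ with $|C(e_1,e_1,e_1)|=\mu(x_0)$. Maximality gives
$C(e_1,e_1,e_j)=0$ for $j\ge2$, so $|C(e_1,e_1,\cdot)|=\mu(x_0)$. On the curve
$z=(t,0,\dots,0)$ the function
\[ \log|C_s(\partial_1,\partial_1,\partial_1)|^2+2K-3\log K_{1\bar1}-2\varepsilon\ell \]
is at most $\log\mu^2-2\varepsilon\ell$, with equality at $t=0$. So it has a local
maximum there. Its first term is harmonic, and by \eqref{normal}
\[ K_{1\bar1}=1+(2-\mu(x_0)^2)|t|^2+O(|t|^3). \]
Applying $\partial_t\partial_{\bar t}$ at $0$ we obtain
$2-3(2-\mu(x_0)^2)-\varepsilon\le0$. Since $\ell\ge0$, it follows that
$\mu^2e^{-2\varepsilon\ell}\le(4+\varepsilon)/3$ on $X$. Letting $\varepsilon\to0$ and
using \eqref{curv} proves (i). Now (ii) is Proposition \ref{flowProp} with
$\alpha=\sqrt3$ and $R=\infty$. \epf

\noindent{\bf Remark 2:} The differential inequality in \cite{L2} bounds the square of
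the full tensor norm of $C$ by $n(n+3)/3$. For $n=1$ this is the bound in (i). For
larger $n$ it does not determine the sign in \eqref{curv}.

\medskip
We denote by $U$ the open set $\Re\phi(M)\subset V^\tau$.

\begin{lemma}\label{ULem}
Let $X$ be complete and $q\in V^\tau$. The following are equivalent:
\begin{enumerate}
\item[(a)] $q\in U$.
\item[(b)] $\inf_XW_q>0$.
\item[(c)] There is a point at which $W_q>0$ and $u<1/\sqrt3$.
\end{enumerate}
\end{lemma}

\pf Theorem \ref{sharpThm}(ii) shows that (a) implies (b). If (b) holds and (c) fails,
the descending gradient lines of $\ell$, parametrised by arc length, exist for all
time. Along them $\ell\to-\infty$, which contradicts (b).

Assume (c), and let $u_0$ be the value of $u$ at the given point. By
Lemma \ref{hessLem}(i) it suffices to find a critical point of $\ell$, so let $u_0>0$.
Follow the maximal descending gradient line with unit speed. By
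Lemma \ref{hessLem}(iii) and Theorem \ref{sharpThm}(i), $u$ decreases at a rate of at
least
\[ 1-\tfrac2{\sqrt3}u-u^2\ \ge\ 1-\tfrac2{\sqrt3}u_0-u_0^2\ >\ 0 . \]
So the line has finite length, and $\ell$ is bounded on it. By completeness it
converges to a point with $W_q>0$. This point is critical, since the line is
maximal. \epf

\subsection{The global extrinsic realisation}

\begin{thm}\label{mainThm}
For a positive Legendrian immersion $f:X\to\cP$ the following are equivalent:
\begin{enumerate}
\item[(a)] $X$ is complete.
\item[(b)] $f$ is proper.
\item[(c)] $f$ is an embedding onto a closed submanifold of $\cP$.
\item[(d)] $\Re\phi:M\to U$ is a diffeomorphism, and the function $H$ on $U$ defined
by $H(\Re v)=\gamma(v,v)$, $v\in\phi(M)$, extends by zero to a continuous function on
$V^\tau$.
\end{enumerate}
If these conditions hold, then $X$ is Stein and diffeomorphic to $\R^{2n}$. Moreover,
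\begin{equation}\label{hesse}
\begin{gathered}
\sqrt{H(q)}=\inf_XW_q\quad\mbox{for all }q\in V^\tau,\\
\phi(M)=\{q+iy:\ q\in U,\ y\in V^\tau,\ dH_q=4\Omega(\cdot,y)\}.
\end{gathered}
\end{equation}
\end{thm}

\pf Clearly (c) implies (b), and (b) implies (a) by Corollary \ref{properCor}.

Assume (a). By Theorem \ref{sharpThm}(ii) and Lemma \ref{hessLem}(i), each $q\in U$
lies in $\Re f(p)$ for exactly one point $p$. Since $\Re$ is injective on the line
$f(p)$, both $f$ and $\Re\phi$ are injective. The function $W_q$ is proper on $X$ and
is the pull back of a continuous function on $\cP$. So $f$ is proper, which proves (c).

Theorem \ref{sharpThm}(ii) gives the first formula in \eqref{hesse} for $q\in U$, and
Lemma \ref{ULem} gives it for $q\notin U$. Thus $\sqrt H$ is an infimum of continuous
functions of $q$ and is upper semicontinuous. It is nonnegative, smooth on the open
set $U$ and zero elsewhere. Hence it is continuous, which proves (d).

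Assume (d). Then $\{H=1\}$ is closed in $V^\tau$. So $\Re\phi$, and with it $\phi$, is
proper on the unit circle bundle in $M$. The unit vectors over a compact subset of
$\cP$ form a compact set, and (b) follows.

Suppose now that the conditions hold, and let $q\in U$. The function $\log W_q$ is a
strictly plurisubharmonic exhaustion, so $X$ is Stein by Grauert's theorem. Its only
critical point is a nondegenerate minimum, so $X$ is diffeomorphic to $\R^{2n}$ by
Morse theory. Finally, let $\dot v$ be tangent to $\phi(M)$ at $v=q+iy$. Since
$\Omega(\dot v,v)=0$, we have
$\gamma(\dot v,v)=i\Omega(\dot v,\bar v-v)=2\Omega(\dot v,y)$. Therefore
$dH_q(\Re\dot v)=2\Re\gamma(\dot v,v)=4\Omega(\Re\dot v,y)$. \epf

\begin{thm}\label{bddThm}
Let $X$ be complete, and choose an adapted basis at any point $p$. Then all of $f(X)$
lies in the affine chart \eqref{chart}, and on $X$ we have
\[ |z|<\sqrt3,\qquad |w|<\sqrt3,\qquad |b|<1 . \]
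\end{thm}

\pf Let $s=ae_0+\sum z^je_j+\sum w_j\bar e_j+b\bar e_0$ span $f(x)$, and let $c\in\C^n$
be a unit vector. For $q=\Re(\bar\zeta_1e_0+\bar\zeta_2\sum c_je_j)$ we have
$2\gamma(s,q)=S_1\zeta_1-S_2\zeta_2$, where
\[ S_1\zeta=a\zeta-b\bar\zeta,\qquad
S_2\zeta=\Big(\sum z^j\bar c_j\Big)\zeta-\Big(\sum w_jc_j\Big)\bar\zeta . \]
If $|\zeta_1|>\sqrt3\,|\zeta_2|$, then condition (c) of Lemma \ref{ULem} holds at $p$.
So $W_q$ has no zeros, and $S_1\zeta_1\ne S_2\zeta_2$.

Taking $\zeta_2=0$ shows that $|a|\ne|b|$ at every point. By connectedness $|a|>|b|$,
so we may normalise $a=1$, and $|b|<1$. It also follows that the real linear map
$\Lambda=S_1^{-1}S_2$ has norm at most $\sqrt3$. That is,
$\Lambda\zeta=\lambda_1\zeta+\lambda_2\bar\zeta$ with $|\lambda_1|+|\lambda_2|\le\sqrt3$.
From $S_2=S_1\Lambda$ we read off
\[ \sum z^j\bar c_j=\lambda_1-b\bar\lambda_2,\qquad
\sum w_jc_j=b\bar\lambda_1-\lambda_2 . \]
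As $c$ is arbitrary, $|z|\le\sqrt3$ and $|w|\le\sqrt3$. The inequalities are strict by
the maximum principle, since $z$ and $w$ vanish at $p$. \epf

The next theorem shows that the domain $U$ carries all the information.

\begin{thm}\label{uniqThm}
Let $X_1,X_2\subset\cP$ be closed positive Legendrian submanifolds, with domains
$U_1,U_2$ and potentials $H_1,H_2$. If $U_1\subset U_2$, then $H_1\le H_2$. If
$U_1=U_2$, then $X_1=X_2$.
\end{thm}

\pf First consider one such manifold and put $r=\sqrt H$. Let $q=\Re e_0$ and
$v=\Re\sum c_je_j$ in an adapted basis. We solve $q+tv=\Re(\lambda s(z))$ for small
real $t$. The equations are $\lambda+\overline{\lambda b}=1$ and
$\lambda z^j+\overline{\lambda w_j}=tc_j$, so
\begin{equation}\label{line}
\begin{gathered}
\lambda=1+O(t^3),\qquad z=tc-\tfrac12t^2\,\overline{C(c,c,\cdot)}+O(t^3),\\
r(q+tv)=1-\tfrac12t^2|c|^2+O(t^3).
\end{gathered}
\end{equation}
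These vectors $v$ form a complement of $\R q$ in the $\Omega$-orthogonal space
$q^\perp\subset V^\tau$. Since $r$ is homogeneous of degree one, the form
$Q=-r\,\partial^2r$ descends to $q^\perp/\R q$, where it equals $|c|^2$. It is unchanged
when $q$ is rescaled. So at every $q\in U$ it is positive definite, and its determinant
with respect to the symplectic volume of $q^\perp/\R q$ depends only on $n$.

Let $\ell\ge0$ be the logarithm of a function on $X_1$ as in
Theorem \ref{sharpThm}(ii). We regard it as a function on $U_1$, homogeneous of degree
zero, and put $\psi=1-\varepsilon\ell$. By Lemma \ref{hessLem}(ii) and
Theorem \ref{sharpThm}, $|\Hess\ell|\le6$, $|d\ell|\le\sqrt3$ and $\mu\le2/\sqrt3$ on
$X_1$. Hence $|\ell''|\le8|c|^2$ at $t=0$ along the lines \eqref{line}.

Since $\ell$ is proper on $X_1$, the function $r_1\psi/r_2$ attains a maximum $m>0$ at
some $q\in U_1$. We may assume that $r_1(q)=1$. Then $mr_2-r_1\psi$ has a minimum at
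$q$, and $m=\psi/r_2$ there. Differentiating twice along the lines \eqref{line} for
$X_1$, we get
\[ \frac{\psi}{r_2^2}\,Q_2\le(\psi+8\varepsilon)\,Q_1\qquad\mbox{on }q^\perp/\R q . \]
The two forms have the same determinant, so $\psi/r_2^2\le\psi+8\varepsilon$. As
$0<\psi(q)\le1$, this gives $m^2\le1+8\varepsilon$. Letting $\varepsilon\to0$ we obtain
$r_1\le r_2$. The last statement follows from \eqref{hesse}. \epf

We can now drop the assumption of simple connectivity.

\begin{cor}\label{classCor}
The complete projective special K\"ahler manifolds of dimension $n$ are precisely the
quotients $\overline M=\Gamma\backslash X$, where $X\subset\cP$ is a closed positive
Legendrian submanifold and $\Gamma\subset\Sp(V^\tau)$ is a discrete torsionfree subgroup
preserving $X$. The pair $(X,\Gamma)$ is unique up to $\Sp(V^\tau)$. In particular,
$\overline M$ is aspherical and its monodromy is faithful. If $\overline M$ is compact,
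its Euler characteristic is nonzero and has sign $(-1)^n$.
\end{cor}

\pf Apply Theorem \ref{mainThm} to the universal cover $X$. As $f$ is an equivariant
embedding and the deck group acts freely and properly, the monodromy is injective with
discrete image. The deck group is torsionfree because $X$ is contractible. Uniqueness
follows from that of $\phi$.

Conversely, $\Gamma$ permutes the adapted bases of $X$, and those over a compact subset
of $X$ form a compact set. So $\Gamma$ acts properly. Being torsionfree, it acts freely,
and the conic structure descends to $\Gamma\backslash M$.

By Theorem \ref{sharpThm}(ii), the K\"ahler form of $X$ is the differential of a bounded
1-form. Gromov \cite{G} proved that the Euler characteristic of a compact K\"ahler
$n$-fold whose universal cover has this property is nonzero with sign $(-1)^n$. \epf

\begin{cor}\label{domCor}
Let $\overline M\subset\C P^n$ be a projective special K\"ahler domain with prepotential
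$F(Z)$, and let $h=2\sum(\operatorname{Im}F_{IJ})Z^I\bar Z^J$. Then $\overline M$ is
complete if and only if
\[ \frac{h}{|Z|^2+|dF|^2}\longrightarrow0\qquad\mbox{as }[Z]\to\partial\overline M . \]
\end{cor}

\pf Here $\phi=(Z,dF)$ and $h=\gamma(\phi,\phi)$. The compact sets
$\{\gamma(v,v)\ge\varepsilon|v|^2\}$ exhaust $\cP$, so the condition says that $f$ is
proper. \epf

\noindent{\bf Remark 3:} In particular, $\overline M$ is complete as soon as $h$ extends
continuously by zero to the boundary. In \cite[Corollary 8]{CDS} it is assumed in
addition that $h$ extends smoothly, with nonzero differential and a condition on its
Levi form.

\section{Examples and the question of a global prepotential}

Fix an adapted basis $e_0,\dots,e_n$ as above, an integer $k\ge2$ and a number $A>0$. Put
$B=\frac{k-1}{k+1}A$, write $z=(t,z')\in\C\times\C^{n-1}$, and define
\[ s(z)=e_0+\sum z^je_j+At^k\bar e_1+Bt^{k+1}\bar e_0 . \]
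This satisfies \eqref{leg}, and $\gamma(s,s)=h_1(t)-|z'|^2$, where
\[ h_1=1-|t|^2+A^2|t|^{2k}-B^2|t|^{2k+2}. \]
Let $t_0$ be the least positive zero of $h_1$, and put
\[ X_{k,A}=\{(t,z'):|t|<t_0,\ |z'|^2<h_1(t)\}. \]

\begin{lemma}\label{exLem}
If $-\log h_1$ is strictly subharmonic for $|t|<t_0$, then $[s]:X_{k,A}\to\cP$ is a
positive Legendrian immersion, and $X_{k,A}$ is complete and simply connected.
\end{lemma}

\pf By assumption, $\gamma$ has signature $(1,1)$ on the span of $s(t,0)$ and
$\partial_ts$. The space $\hat T_z$ is the orthogonal sum of this plane and the span of
$e_2,\dots,e_n$, so it has signature $(1,n)$. The domain $X_{k,A}$ is bounded and
$\gamma(s,s)$ vanishes on its boundary. Hence the immersion is proper, and
Theorem \ref{mainThm} applies. \epf

\begin{prop}
The bounds in Theorems \ref{sharpThm} and \ref{bddThm} are optimal for every $n$.
\end{prop}

\pf The curvature $-4$ is attained by complex hyperbolic space, for which $C=0$. For the
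other bounds take $k=2$ and $A=1/\sqrt3$, so that $h_1=(1-|t|^2/3)^3$. For $n=1$ this is
the familiar model with cubic prepotential. At $0$ we have $C(e_1,e_1,e_1)=2/\sqrt3$, and
$e_1$ has curvature $-4/3$. As $(t,z')\to(\sqrt3,0)$, the triple $(|z|,|w|,|b|)$ tends to
$(\sqrt3,\sqrt3,1)$.

The function $K+\log h_1=-\log(1-|z'|^2/h_1)$ is plurisubharmonic, so the projection onto
the $t$-disc does not increase distances. Hence $t=\sqrt3\tanh(d/\sqrt3)$, $z'=0$,
$d\in\R$, is a minimising geodesic of unit speed. Along it, for $q=\Re e_0$,
\[ W_q=\frac{1-Bt^3}{\sqrt{h_1}}=\cosh^3\frac d{\sqrt3}-\sinh^3\frac d{\sqrt3}
=\tfrac34e^{d/\sqrt3}+\tfrac14e^{-\sqrt3\,d}. \]
For $d\ge0$ this is equality in the first estimate of Theorem \ref{sharpThm}(ii). As
$d\to-\infty$, the logarithmic derivative tends to $-\sqrt3$. \epf

Suppose that, after a transformation in $\Sp(V^\tau)$, the cone $\phi(M)$ is the graph of
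$dF$. Then all the spaces $\hat T_x$ are transverse to the fibre of
$T^*\C^{n+1}\to\C^{n+1}$, which is the complexification of a real Lagrangian subspace.
The same is true if $F$ is allowed to be multivalued. The following theorem excludes both
possibilities.

\begin{thm}\label{noThm}
For every $n\ge1$, the projective special K\"ahler manifold $X=X_{16,1/7}$ is complete and
simply connected. For every Lagrangian subspace $L\subset V^\tau$ there is a point $x\in X$
with $\hat T_x\cap L_\C\ne0$. Thus $X$ has no global holomorphic prepotential in any
symplectic frame.
\end{thm}

\pf Let $k=16$, $A=\frac17$ and $y=|t|^2$. Then
\[ \partial_t\partial_{\bar t}h_1=-1+A^2y^{k-1}\big(k^2-(k-1)^2y\big). \]
The second term is largest at $y=\frac k{k-1}$, where it equals
$A^2k(\frac k{k-1})^{k-1}<\frac{16e}{49}<1$. So $h_1$ is strictly superharmonic, and
Lemma \ref{exLem} applies. Since $B<A$, we have $h_1>0$ for $|t|\le1$.

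The form $\gamma$ is positive definite on the span $V^+$ of $e_0,\bar e_1,\dots,\bar e_n$,
and negative definite on the span $V^-$ of $\bar e_0,e_1,\dots,e_n$. Being isotropic,
$L_\C$ is the graph of a map $V^+\to V^-$ whose matrix $(T_{IJ})$ in these bases is
unitary. Consider a vector
\[ \lambda_0s+\lambda_1\partial_ts+\sum_{j\ge2}\lambda_je_j\ \in\ \hat T_{(t,0)}. \]
Its $V^+$-component lies in the span of $e_0$ and $\bar e_1$. Of the $n+1$ equations saying
that it belongs to $L_\C$, the last $n-1$ determine $\lambda_2,\dots,\lambda_n$. The first
two have a nonzero solution $(\lambda_0,\lambda_1)$ if and only if
\[ P(t)=\det\left[\begin{pmatrix}Bt^{k+1}&(k+1)Bt^k\\ t&1\end{pmatrix}
-\begin{pmatrix}T_{00}&T_{01}\\T_{10}&T_{11}\end{pmatrix}
\begin{pmatrix}1&0\\At^k&kAt^{k-1}\end{pmatrix}\right] \]
vanishes. Expanding the determinant gives
\begin{align*}
P(t)={}&-T_{00}+kA(T_{00}T_{11}-T_{01}T_{10})\,t^{k-1}+(k-1)A(T_{01}+T_{10})\,t^k\\
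&-kB\,t^{k+1}+ABT_{11}\,t^{2k}.
\end{align*}

Suppose that $P$ has no zero with $|t|\le1$. Then $T_{00}\ne0$, and
$\log(P/P(0))=\sum_j\log(1-t/t_j)$ with at most $2k$ roots $t_j$, all outside the unit
disc. So the coefficient of $t^{k+1}$ in this series has modulus at most $2k/(k+1)$. On the
other hand, this coefficient equals $kB/T_{00}$, because $2(k-1)>k+1$. Since
$|T_{00}|\le1$, we conclude that $(k+1)B\le2$. But $(k+1)B=(k-1)A=\frac{15}7$, a
contradiction. \epf

\begin{thebibliography}{CHM}
\small
\bibitem[ACD]{ACD} D.V.\ Alekseevsky, V.\ Cort\'es, C.\ Devchand, {\it Special complex
manifolds}, J.\ Geom.\ Phys.\ 42 (2002), 85--105; math.DG/9910091.
\bibitem[B]{B} S.\ Banach, {\it \"Uber homogene Polynome in $(L^2)$}, Studia Math.\ 7 (1938),
36--44.
\bibitem[BC]{BC} O.\ Baues, V.\ Cort\'es, {\it Realisation of special K\"ahler manifolds as
parabolic spheres}, Proc.\ Amer.\ Math.\ Soc.\ 129 (2001), 2403--2407.
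\bibitem[BG]{BG} R.\ Bryant, P.\ Griffiths, {\it Some observations on the infinitesimal period
relations for regular threefolds with trivial canonical bundle}, in: Arithmetic and Geometry,
Birkh\"auser, 1983.
\bibitem[CY]{CY} S.-Y.\ Cheng, S.-T.\ Yau, {\it Complete affine hypersurfaces I}, Comm.\ Pure
Appl.\ Math.\ 39 (1986), 839--866.
\bibitem[CTT]{CTT} B.\ Collier, N.\ Tholozan, J.\ Toulisse, {\it The geometry of maximal
representations of surface groups into $SO(2,n)$}, arXiv:1702.08799.
\bibitem[CDS]{CDS} V.\ Cort\'es, M.\ Dyckmanns, S.\ Suhr, {\it Completeness of projective special
K\"ahler and quaternionic K\"ahler manifolds}, arXiv:1607.07232.
\bibitem[CHM]{CHM} V.\ Cort\'es, X.\ Han, T.\ Mohaupt, {\it Completeness in supergravity
constructions}, arXiv:1101.5103.
\bibitem[CNS]{CNS} V.\ Cort\'es, M.\ Nardmann, S.\ Suhr, {\it Completeness of hyperbolic
centroaffine hypersurfaces}, arXiv:1407.3251.
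\bibitem[FGK]{FGK} S.\ Ferrara, G.W.\ Gibbons, R.\ Kallosh, {\it Black holes and critical points
in moduli space}, Nucl.\ Phys.\ B 500 (1997), 75--93.
\bibitem[Fi]{Fi} S.\ Filip, {\it Uniformization of some weight 3 variations of Hodge structure,
Anosov representations, and Lyapunov exponents}, arXiv:2110.07533.
\bibitem[Fr]{Fr} D.S.\ Freed, {\it Special K\"ahler manifolds}, Comm.\ Math.\ Phys.\ 203 (1999),
31--52.
\bibitem[G]{G} M.\ Gromov, {\it K\"ahler hyperbolicity and $L_2$-Hodge theory}, J.\ Differential
Geom.\ 33 (1991), 263--292.
\bibitem[LS]{LS} K.\ Liu, Y.\ Shen, {\it Global Torelli theorem for projective manifolds of
Calabi--Yau type}, arXiv:1205.4207; {\it Boundedness of the images of period maps},
arXiv:1412.2837.
\bibitem[L1]{L1} Z.\ Lu, {\it A note on special K\"ahler manifolds}, Math.\ Ann.\ 313 (1999),
711--713.
\bibitem[L2]{L2} Z.\ Lu, {\it Gradient estimates of the Yukawa coupling}, math/0505584.
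\bibitem[S]{S} A.\ Strominger, {\it Special geometry}, Comm.\ Math.\ Phys.\ 133 (1990), 163--180.
\bibitem[WZ]{WZ} M.\ Wijnholt, S.\ Zhukov, {\it On the uniqueness of black hole attractors},
hep-th/9912002.
\end{thebibliography}

\end{document}
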